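\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PS}{\mathbf{PS}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\title[No P-points in Silver extensions: a short proof]
{A short proof that there are no P-points in Silver extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35}
\keywords{P-point, Silver forcing, Silver model, 2-adic integers}

\begin{document}

\begin{abstract}
Chodounsk\'y and Guzm\'an proved that once a Silver real is added, no
ground model ultrafilter extends to a P-point, even in a further
extension with the Sacks property. We give a short proof, based on the
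$2$-adic limit of the function counting the ones of the Silver real.
The proof needs the extension to be only $\omega^\omega$-bounding.
The same three lemmas show that there are no P-points in the Silver
model, or after forcing with a side-by-side product of Silver forcing.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A non-principal ultrafilter on $\omega$ is a \emph{P-point} if, given
countably many of its elements $A_n$, it has an element $Z$ such that
all the sets $Z \setminus A_n$ are finite. Such a $Z$ is a
\emph{pseudointersection} of the $A_n$. Rudin~\cite{Rudin} constructed
P-points from $\mathsf{CH}$, and Ketonen~\cite{Ketonen} weakened the
hypothesis to $\mathfrak d = \mathfrak c$. Shelah showed that some
hypothesis is necessary, see~\cite{Wimmers,Shelah}. His model is built
by destroying P-points one at a time, each with its own forcing.

Chodounsk\'y and Guzm\'an~\cite{CG} discovered that a single Silver
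real does this to all ground model ultrafilters at once: none of them
extends to a P-point, as long as the whole extension has the Sacks
property. They deduced that the Silver model has no P-points, and
adapted the argument to countable support products, where the continuum
can be large. Their proof confines the residues of a generic function,
modulo recursively chosen numbers, to small ground model sets. It then
shifts these sets off themselves and distinguishes two cases.

The simplest argument so far is that of Chodounsk\'y, Guzm\'an and
Verner~\cite{CGV}. It concerns products only. A $\Delta$-system
argument selects infinitely many coordinates on which the ultrafilter
makes the same choice of parity, and the conditions on all these
coordinates are then adjusted together, again in two cases. It does not
treat a single Silver real or the Silver model.

\smallskip

We obtain all three results of~\cite{CG} from one elementary argument
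about one Silver real. There are no estimates on sets of residues, no
selection of infinitely many coordinates, and no pair of cases with
separate constructions. In their place we use the Baire category theorem
in the $2$-adic integers. The argument also gives more. In
Proposition~\ref{prop:main} the Sacks property is weakened to
$\omega^\omega$-bounding, which is the hypothesis under which Shelah's
forcing works; as far as we know, this is new. The Sacks property enters
only in the theorem on products, to keep the ground model reals
non-meager.

Several ingredients are borrowed. The idea of counting the ones of the
Silver real modulo larger and larger numbers is from~\cite{CG}. Changing
a condition on every other interval in order to control the remaining
intervals is a device of~\cite{CG} that goes back to Shelah's proof. The
choice of a coordinate in Theorem~\ref{thm:product} follows~\cite{CG},
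where the argument for products is credited to Zapletal. For the
connection between P-points and nowhere dense sets
see~\cite{Baumgartner-ultra}. The way we bring a pseudointersection into
the ground model in Lemma~\ref{lem:zeros} is well known, see
e.g.~\cite{BCM}. What we add is the observation that the limit of the
counting function can be moved at will, and so out of any nowhere dense
set.

\medskip

All ultrafilters are non-principal, and $V \subseteq W$ denote
transitive models of $\mathsf{ZFC}$. The extension $W$ is
\emph{bounding} (that is, $\omega^\omega$-bounding) if each
$f \in \omega^\omega \cap W$ lies pointwise below a function from $V$.
It has the \emph{Sacks property} if for each such $f$ there is a
sequence $\langle X_n \mid n \in \omega\rangle \in V$ of subsets of
$\omega$ with $|X_n| \leq n+1$ and $f(n) \in X_n$ for all $n$. An
extension with the Sacks property is clearly bounding.

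We write $\Zt$ for the group of $2$-adic integers. It is a compact
metrizable group without isolated points, it contains $\omega$ as a
dense subset, and the residue classes $x + 2^n\Zt$ form a clopen base.
An open set is \emph{coded in $V$} if it is the union of a family of
residue classes listed in $V$. A function $a \colon \omega \to \mathbb Z$
has a limit in $\Zt$ along any ultrafilter: the residue of the limit
modulo $2^n$ is the residue that $a$ takes on a set in the ultrafilter.

\section*{Counting the ones of a Silver real}

\noindent
The \emph{Silver forcing} $\PS$ is the set of partial functions $p$ from
$\omega$ to $2$ which have infinitely many \emph{free places}, i.e.\
points outside $\dom p$. We write $q \leq p$ if $q \supseteq p$, and
$[p]$ is the set of all $x \in 2^\omega$ extending $p$. A real
$r \in 2^\omega$ is a \emph{Silver real} over $V$ if it extends an
element of each dense subset of $\PS$ lying in $V$. For a partial or
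total function $p$ from $\omega$ to $2$ put
\[ c_p(k) = |\{\, j < k \mid p(j) = 1 \,\}|. \]

The plan is as follows. On some element of a P-point, the function $c_r$
converges in $\Zt$, and hence avoids a dense open set $O$ from the ground
model. On the other hand, by adding ones to a condition we can move the
limit of its counting function to a point $u$ with
$u + \omega \subseteq O$. By adding zeros we can then make the remaining
ones of $r$ arrive so slowly that $c_r$ stays in $O$ on a set in the
ultrafilter.

In the next three lemmas $W$ is a bounding extension of $V$, $\F$ is a
P-point in $W$, and $\lim$ is the limit along $\F$. Conditions are always
taken from $V$.

\begin{lemma}\label{lem:avoid}
For every $a \in \omega^\omega \cap W$ there are $Z \in \F$ and a dense
open set $O \subseteq \Zt$ coded in $V$ such that
$a[Z] \cap O = \emptyset$.
\end{lemma}

\begin{proof}
Let $y = \lim a$ and let $Z \in \F$ be a pseudointersection of the sets
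$\{\, k \mid a(k) \equiv y \pmod{2^n} \,\}$. Then $a$ converges to $y$
on $Z$. The set $N = \omega \setminus \{y\}$ omits at most one natural
number, so it is in $V$ and is dense in $\Zt$. No $n \in N$ is an
accumulation point of $a[Z]$. Hence there is $h \in \omega^\omega$ such
that $a[Z]$ misses the open set
\[ O = \bigcup_{n \in N} \bigl( (n + 2^{h(n)}\Zt) \setminus \{n\} \bigr). \]
Increasing $h$ only shrinks $O$, so we can take $h \in V$. The closure
of $O$ contains $N$, so $O$ is dense.
\end{proof}

\begin{lemma}\label{lem:ones}
For every condition $p$ and every $w \in \Zt \cap V$ there is a condition
$q \leq p$ such that $\lim c_q = \lim c_p + w$.
\end{lemma}

\begin{proof}
In $V$, cut $\omega$ into consecutive intervals $I_0, I_1, \dots$ so that
$I_n$ contains at least $2^n$ free places of $p$. One of the sets
$\bigcup_n I_{2n}$ and $\bigcup_n I_{2n+1}$ is in $\F$; call it $U$. Go
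through the intervals $I_n$ disjoint from $U$ in increasing order. In
each of them put the value $1$ at fewer than $2^n$ free places, so that
the total number of ones added so far becomes congruent to $w$
modulo~$2^n$. This is done in $V$ and does not touch the free places in
$U$, so the result is a condition $q \leq p$. If
$k \in I_{n+1} \subseteq U$, then
$c_q(k) - c_p(k) \equiv w \pmod{2^n}$. Thus $c_q - c_p$ converges to $w$
on~$U$.
\end{proof}

For an open set $O \subseteq \Zt$ coded in $V$, let
\[ D(O) = \{\, q \in \PS \cap V \mid
   (\exists U \in \F \cap V)\,(\forall x \in [q])\;
   c_x[U] \subseteq O \,\}. \]
Since $c_x(k)$ depends only on the first $k$ values of $x$, it does not
matter in which model $x$ ranges. So $D(O)$ belongs to every model
between $V$ and $W$ that has $\F \cap V$ as an element.

\begin{lemma}\label{lem:zeros}
Let $O$ be an open set coded in $V$ and let $q$ be a condition such that
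$\lim c_q + d \in O$ for all $d \in \omega$. Then $q$ has an extension in
$D(O)$.
\end{lemma}

\begin{proof}
The sets $A_d = \{\, k \mid c_q(k) + d \in O \,\}$ form a sequence in
$V$, and they are in $\F$ because $O$ is open. Let $Y \in \F$ be their
pseudointersection, with $Y \subseteq A_0$. As $W$ is bounding, there is
$g \in V$ with $g(0) = 0$ and $Y \setminus g(d) \subseteq A_d$ for all
$d$. The set
\[ U = \{\, k \mid k \in A_d \text{ whenever } g(d) \leq k \,\} \]
is in $V$ and contains $Y$, so $U \in \F \cap V$.

In $V$, choose free places $n_1 < n_2 < \cdots$ of $q$ with
$n_d \geq g(d)$, and obtain $q' \leq q$ by putting $0$ at all the other
free places. Let $x \in [q']$ and $k \in U$. Then $c_x(k) = c_q(k) + d$,
where $d = 0$ or $n_d < k$. So $g(d) \leq k$ and $k \in A_d$, which says
that $c_x(k) \in O$. Hence $q' \in D(O)$.
\end{proof}

We can now prove the main result. It applies in particular to every
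extension by a forcing $\PS * \dot Q$ with the Sacks property, which is
the setting of~\cite{CG}.

\begin{proposition}\label{prop:main}
Let $W$ be a bounding extension of $V$ containing a Silver real $r$ over
$V$. Then no ultrafilter $\U$ of $V$ extends to a P-point in $W$.
\end{proposition}

\begin{proof}
Suppose that $\F \supseteq \U$ is a P-point in $W$, so
$\F \cap V = \U \in V$. Apply Lemma~\ref{lem:avoid} to $c_r$ to get $Z$
and $O$. By the Baire category theorem in $V$, there is $u \in V$ in
$\bigcap_{d \in \omega} (O - d)$.

For any condition $p$, the point $\lim c_p$ is computed from $\U$ and
thus lies in $V$. Lemma~\ref{lem:ones} with $w = u - \lim c_p$ gives
$q \leq p$ with $\lim c_q = u$, and by Lemma~\ref{lem:zeros} this $q$ has
an extension in $D(O)$. So $D(O) \in V$ is dense, and $r$ extends one of
its elements. Therefore $c_r[U] \subseteq O$ for some $U \in \F$. But
$c_r[Z]$ misses $O$, so $U$ and $Z$ are disjoint elements of $\F$, a
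contradiction.
\end{proof}

By the \emph{Silver model} we mean the extension of a model of
$\mathsf{CH}$ by the countable support iteration of $\PS$ of length
$\omega_2$.

\begin{theorem}\label{thm:iteration}
The Silver model contains no P-points.
\end{theorem}

\begin{proof}
Let $V[G]$ be the Silver model and let $V[G_\alpha]$, $\alpha<\omega_2$,
be the intermediate extensions. We use two standard facts about countable
support iterations of length $\omega_2$ of proper posets of size
$\mathfrak c$ over a model of $\mathsf{CH}$. If the iterands are
bounding, as $\PS$ is, then so is the iteration
\cite[Chapter~VI]{Shelah}. Moreover, for every set of reals
$\F \in V[G]$ there is $\alpha < \omega_2$ with
$\F \cap V[G_\alpha] \in V[G_\alpha]$, see~\cite{BlassShelah}.

Let $\F \in V[G]$ be an ultrafilter and take such an $\alpha$. Then
$\F \cap V[G_\alpha]$ is an ultrafilter of $V[G_\alpha]$. The model
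$V[G]$ contains a Silver real over $V[G_\alpha]$, and it is bounding over
$V[G_\alpha]$ since it is bounding over $V$. By
Proposition~\ref{prop:main}, $\F$ is not a P-point.
\end{proof}

Finally, consider the countable support product $\bigotimes_\kappa \PS$
of $\kappa$ copies of $\PS$. It is proper and has the Sacks property,
and under $\mathsf{CH}$ it is $\omega_2$-c.c. Under $\mathsf{GCH}$ it
forces $\mathfrak c = \kappa$ whenever $\kappa$ has uncountable
cofinality. For these classical facts
see~\cite{Baumgartner-ad,Koszmider}. Recall also that if $W$ has the
Sacks property over $V$, then every comeager subset of $\Zt$ in $W$
contains a point of $V$.\footnote{Identify $\Zt$ with $2^\omega$ by binary
expansions. For each comeager set there are $x \in 2^\omega$ and an
interval partition such that the set contains every $w$ agreeing with $x$
on infinitely many of the intervals~\cite[Section~5]{Blass}. As $W$ is
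bounding, the partition can be taken in $V$. Group its intervals into
consecutive blocks, the $n$-th consisting of $n+1$ intervals. The Sacks
property lists in $V$ at most $n+1$ candidates for the restriction of $x$
to the $n$-th block. Let $w$ copy the $i$-th candidate on the $i$-th
interval of the block.}

\begin{theorem}\label{thm:product}
Assume $\mathsf{CH}$ and let $\kappa > \omega_1$ be a cardinal. Then
$\bigotimes_\kappa \PS$ forces that there are no P-points. If
$\mathsf{GCH}$ holds and $\kappa$ has uncountable cofinality, it also
forces $\mathfrak c = \kappa$.
\end{theorem}

\begin{proof}
Only the first claim needs a proof. Suppose that $\F$ is a P-point in the
generic extension $W = V[G]$, and fix a name for it. In $V$, choose for
each $A \subseteq \omega$ a maximal antichain deciding whether
$A \in \F$. By $\mathsf{CH}$ and the chain condition, the union $J$ of
the supports of all the conditions used has size at most $\omega_1$.
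The set $\F \cap V$ is an element of $V[G_J]$, where $G_J$ is the
restriction of $G$ to $J$. Let $r$ be the real added by a coordinate
outside $J$. By the product lemma, $r$ is generic over $V[G_J]$ for the
Silver forcing of $V$.

Apply Lemma~\ref{lem:avoid} to $c_r$ to get $Z$ and $O$. For any
condition $p$, the comeager set
$\bigcap_{d \in \omega} (O - d - \lim c_p)$ contains some $w \in V$.
Lemma~\ref{lem:ones} for this $w$, followed by Lemma~\ref{lem:zeros},
gives an extension of $p$ in $D(O)$. So $D(O) \in V[G_J]$ is dense, and
$r$ extends one of its elements. Thus $c_r[U] \subseteq O$ for some
$U \in \F$, and $U \cap Z = \emptyset$, a contradiction.
\end{proof}

\section*{Concluding remarks}

\noindent
Let $v_0$ be the Silver ideal: a set $X \subseteq 2^\omega$ is in $v_0$
if the conditions $q$ with $[q] \cap X = \emptyset$ are dense in $\PS$.
It is noted in~\cite{CG} that there are no P-points if
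$\cof \mathcal N < \cov v_0$, where $\mathcal N$ is the null ideal. Our
lemmas replace $\cof \mathcal N$ by the dominating number
$\mathfrak d \leq \cof \mathcal N$.

\begin{theorem}\label{thm:cardinal}
If a P-point exists, then $\cov v_0 \leq \mathfrak d$.
\end{theorem}

\begin{proof}
Let $\F$ be a P-point and use the lemmas with $W = V$. For a dense open
set $O$, let $X_O$ consist of those $x \in 2^\omega$ for which
$c_x[Z] \cap O = \emptyset$ for some $Z \in \F$. The set $D(O)$ is dense,
as in the proof of Proposition~\ref{prop:main}, and $[q]$ misses $X_O$
for each $q \in D(O)$. So $X_O \in v_0$. By Lemma~\ref{lem:avoid}, the
sets $X_O$ cover $2^\omega$. In the proof of that lemma there are only
countably many possible sets $N$, and $h$ can be taken from a fixed
pointwise dominating family of size $\mathfrak d$. Hence $\mathfrak d$
many of the sets $X_O$ suffice.
\end{proof}

The bounding assumption cannot be dropped from
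Proposition~\ref{prop:main}. Over a model of $\mathsf{CH}$, add a Silver
real and then $\omega_2$ Cohen reals. In the extension
$\mathfrak d = \mathfrak c = \omega_2$, so by Ketonen's
theorem~\cite{Ketonen} every free filter with $\omega_1$ generators
extends to a P-point. In particular, every ground model ultrafilter does.

\end{document}
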